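# A short proof of forwards attraction for linear-dissipative parabolic equations with null Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langa, Obaya and Sanz studied scalar non-autonomous reaction-diffusion equations that are linear near zero and have null upper Lyapunov exponent. They proved that the pullback attractor attracts forwards in a recurrent case and in a sublinear case, that its elements do not change sign, and that it can be Li–Yorke chaotic. We derive all of these results from two short lemmas and the intermediate value theorem. One argument covers both attraction theorems and all three boundary conditions. It also gives a necessary and sufficient condition for forwards attraction in the sublinear case.

## 1. Introduction

### 1.1 Setting

Let $p\cdot t$ be a continuous flow on a compact metric space $P$. Let $U\subset\mathbb R^m$ be a bounded connected open set with sufficiently smooth boundary. For $p\in P$ consider
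$$u_t=\Delta u+h(p\cdot t,x)\,u+g(p\cdot t,x,u),\qquad x\in U, \tag{1}$$
with Dirichlet, Neumann or Robin boundary conditions. The Robin coefficient is nonnegative and sufficiently smooth. We write $(1)_p$ to specify $p$.

Solutions $u(t,p,z)$ are mild solutions in $X=C(\bar U)$, or in $X=C_0(\bar U)$ in the Dirichlet case, with the sup norm. A solution is *entire* if it is defined on $\mathbb R$.

The functions $h$, $g$ and $\partial_y g$ are continuous. Write $g(p,x,y)=-k(p,x,y)\,y$. Conditions (c1)–(c5) of [7], which we assume throughout, say the following for some $r_0>0$:

> $k$ is continuous and even in $y$; $k=0$ for $|y|\le r_0$; $k>0$ for $|y|>r_0$; and $k\to\infty$ uniformly as $|y|\to\infty$.

The sublinearity condition (c6) of [7], assumed only where stated, says:

> **(S)** $k$ is strictly increasing in $y\in[r_0,\infty)$.

Under (S), $g$ is nonincreasing in $y\in\mathbb R$.

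By the *linear equation* we mean (1) with $g=0$. Let $\phi(t,p)$ be its solution operator. We assume throughout that
$$\lambda_P:=\sup_{p\in P}\ \limsup_{t\to\infty}\frac{\ln\|\phi(t,p)\|}{t}\le 0 .$$

Let $\psi$ be the positive principal eigenfunction of $-\Delta$ for the given boundary condition, with eigenvalue $\mu$ and $\|\psi\|=1$. Write $z\gg0$ if $z\ge\varepsilon\psi$ for some $\varepsilon>0$. The *mass* of $z$ is
$$\langle z\rangle=\int_U z\,\psi\,dx .$$

Let $A(p)$ be the set of values at time $0$ of bounded entire solutions of $(1)_p$. These sets are the sections of the global attractor, and $\{A(p\cdot t)\}_{t\in\mathbb R}$ is the pullback attractor of $(1)_p$. We say that *forwards attraction holds at $p$* if
$$\lim_{t\to\infty}\ \sup_{z\in B}\ \operatorname{dist}\big(u(t,p,z),A(p\cdot t)\big)=0\qquad\text{for every bounded }B\subset X .$$

The hypotheses in [7] are phrased in terms of the principal cocycle [9, 10]. There are unit vectors $e(p)\gg0$ and a continuous function $c:\mathbb R\times P\to(0,\infty)$, with $c(t+s,p)=c(t,p\cdot s)\,c(s,p)$, such that
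$$E(t)=c(t,p)\,e(p\cdot t)$$
is an entire solution of the linear equation over $p$. Put
$$P_{\rm f}=\{p: A(p)\ne\{0\}\}.$$
Let $P_{\rm r}$ be the set of $p$ such that, for every $s\in\mathbb R$, the number $1$ is a limit point of $c(t,p\cdot s)$ both as $t\to+\infty$ and as $t\to-\infty$.

### 1.2 The theorem

**Theorem 1.** *Let $p\in P$.*

**(a)** *Every nonzero $z\in A(p)$ satisfies $z\gg0$ or $z\ll0$. Under (S), so does the difference of any two distinct points of $A(p)$.*

**(b)** *If $p\in P_{\rm f}\cap P_{\rm r}$, then forwards attraction holds at $p$. Moreover, $M=\sup_{t\in\mathbb R}c(t,p)$ is finite and*
$$A(p)=\{\beta\, e(p):|\beta|\le r_0/M\}.$$
*If in addition $P$ is minimal and $\ln c$ is unbounded on $\mathbb R\times P$, then any two distinct points of $A(p)$ form a Li–Yorke pair. That is, as $t\to\infty$ the distance between their solutions has lower limit zero and positive upper limit.*

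**(c)** *If (S) holds, $p\in P_{\rm f}$ and $\limsup_{t\to\infty}c(t,p)=\infty$, then forwards attraction holds at $p$.*

For $P$ minimal, uniquely ergodic and aperiodic and $\lambda_P=0$, these are the main results of Langa, Obaya and Sanz [7]. In the numbering of the arXiv version:

- (a) is Theorem 4.21 and Proposition 5.2(i);
- (b) is Theorems 4.18, 4.17(iii) and 4.23;
- (c) is Theorem 5.3.

Their condition $h\in\mathcal U(P\times\bar U)$ implies that $\ln c$ is unbounded.

In the Dirichlet case, [7] also uses a fractional power space $X^\alpha\hookrightarrow C^1(\bar U)$. Nothing is lost by working in $X$. Indeed $A(p)\subset X^\alpha$, and by Hopf's lemma a function $z\in X^\alpha$ satisfies $z\gg0$ exactly when it is interior to the positive cone of $X^\alpha$. Also, $u(1,p,\cdot)$ is Lipschitz from bounded sets of $X$ into $X^\alpha$, uniformly in $p$. So attraction in $X$ implies attraction in $X^\alpha$.

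### 1.3 Previous proofs and what is new

The scalar ODE case was studied by Caraballo, Langa and Obaya [1]. The pinched structure of the PDE attractor was established by Caraballo, Langa, Obaya and Sanz [2]. Obaya and Sanz [8] extended the structure theory to general compact base flows. The only earlier proofs of the forwards attraction theorems known to me are those of [7].

Those proofs use pinching to find long time intervals on which solutions stay in the linear zone $|u|\le r_0$. On these intervals they split each solution along the exponentially separated bundles of the linear equation and estimate the components. This is done once for each of (a), (b) and (c), with additional estimates in the Dirichlet case. Each attraction theorem ends with an analysis of three cases. The sublinear one also needs exit times from the linear zone and a preliminary description of the inside of the attractor.

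The proof given here needs no pinching, splitting or exit times. It has three steps.

1. A bounded entire solution of a linear equation with potential at most $h$ has a sign. In particular, it vanishes if its mass does (Lemma 2).
2. Solutions are asymptotically trapped between $-v$ and $v$, for a suitable entire solution $v$ (Lemma 3).
3. The attractor is connected, so it contains a point with almost the same mass as a trapped solution. By Step 1 and compactness, that point is close to the solution (Proposition 4).

Step 3 is the main new idea. Unique ergodicity and aperiodicity are never used, and minimality is used only for the Li–Yorke statement.

The method also gives the following criterion, which to my knowledge is new. Under (S) it decides forwards attraction at every $p$. The special case $A(p)=\{0\}$ is in [7, Proposition 4.10].

**Theorem 2.** *Let $\rho(p)=\limsup_{t\to\infty}\max\{\|z\|:z\in A(p\cdot t)\}$.*

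- *If $\rho(p)\ge r_0$ and (S) holds, then forwards attraction holds at $p$.*
- *If $\rho(p)<r_0$, then forwards attraction holds at $p$ if and only if $c(t,p)\to0$ as $t\to\infty$.*

Several ingredients are borrowed. Lemma 1 is the classical two-sided heat kernel bound; see Davies and Simon [4] for the Dirichlet case. The proof of Lemma 2 is a cancellation argument of Doeblin type. The principle behind it, that a Harnack inequality makes positive solutions dominate sign-changing ones, appears in Húska, Poláčik and Safonov [6]. The monotone ratio in Lemma 3 is a standard tool for sublinear problems and is also used in [7]. All three lemmas are proved below.

## 2. Standard facts

Let $T(t)$ be the heat semigroup for the given boundary condition. It is positive, contractive on $X$, symmetric on $L^2$, and bounded from $L^2$ to $C^1(\bar U)$ for $t>0$. See [3, 5, 11] for background. We abbreviate $k(p\cdot t,x,u(t,x))$ to $k(u)$. The letter $C$ denotes constants that may change from line to line.

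**(F1) Comparison.** For a bounded continuous potential $q(t,x)$, let $\Phi_q(t,s)$ be the solution operator of $w_t=\Delta w+qw$. Then
$$0\le\Phi_q(t,s)z\le\Phi_{q'}(t,s)z\qquad\text{if } z\ge0 \text{ and } q\le q'.$$
To see this, add a constant to make the potentials nonnegative and iterate Duhamel's formula. If $|q|\le Q$, it follows that $\Phi_q(t,s)\psi\ge e^{-(Q+\mu)(t-s)}\psi$. So the property $w\gg0$ persists forwards in time.

A solution $u$ of (1) solves such an equation with $q=h-k(u)\le h$. The difference of two solutions $u_1,u_2$ solves one with
$$q=h+\int_0^1\partial_yg\big(p\cdot t,x,\theta u_1+(1-\theta)u_2\big)\,d\theta. \tag{2}$$
Hence (1) preserves order. The potential (2) is at most $h$ if (S) holds, or if $|u_1|,|u_2|\le r_0$.

**(F2) Compactness.** Let $u_n$ be uniformly bounded solutions of $(1)_{p_n}$ on $[-s_n,\infty)$, with $s_n\to\infty$. Along a subsequence, $p_n\to p^*$ and $u_n$ converges, locally uniformly in time, to a bounded entire solution of $(1)_{p^*}$. This follows from parabolic smoothing and the Arzelà–Ascoli theorem.

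**(F3) The sets $A(p)$ are compact and connected.** Let $R=\sup\,(h-k+1)^+|y|$, which is finite. Since $h-k=\min(h-k,-1)+(h-k+1)^+$, Duhamel's formula and (F1) give
$$\|u(t,p,z)\|\le e^{-t}\|z\|+(1-e^{-t})R .$$
So bounded sets have bounded forward orbits. The closed ball $B_R\subset X$ is positively invariant and contains all bounded entire solutions. By (F2),
$$A(p)=\bigcap_{n\ge1}\overline{u(n,p\cdot(-n),B_R)} .$$
This is a decreasing intersection of compact connected sets, so it is compact and connected. By definition $u(t,p,A(p))=A(p\cdot t)$ for $t\ge0$, and $A(p)=-A(p)$ because $g$ is odd.

**(F4) Subexponential growth.** For each $\varepsilon>0$ there is $C_\varepsilon$ such that $\|\phi(t,p)\|\le C_\varepsilon e^{\varepsilon t}$ for all $t\ge0$ and $p\in P$. Indeed, since $\lambda_P\le0$, each $p$ has a time $t_p\ge1$ with $\|\phi(t_p,p)\|<e^{\varepsilon t_p}$. This inequality persists, with the same $t_p$, in a neighbourhood of $p$. Take a finite subcover and multiply the inequalities along an orbit.

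**Lemma 1.** *For every $Q$ there is $\kappa\in(0,1)$ such that, whenever $|q|\le Q$ and $z\ge0$,*
$$\kappa\langle z\rangle\psi\le\Phi_q(t+1,t)z\le\kappa^{-1}\langle z\rangle\psi .$$

*Proof.* By (F1) it suffices to treat $T(1)$. By Hopf's lemma, $\psi$ is bounded below by a positive constant, or by a positive multiple of $\operatorname{dist}(x,\partial U)$ in the Dirichlet case. Smoothing into $C^1$ therefore gives
$$|T(t)f|\le C_t\|f\|_{L^2}\,\psi. \tag{3}$$
By symmetry and duality, $\|T(t)z\|_{L^2}\le C_t\langle z\rangle$ for $z\ge0$. These two estimates at $t=1/2$ give the upper bound.

The set $\{T(1/2)z:z\ge0,\ \langle z\rangle=1\}$ is bounded in $C^1$, by the $L^2$ estimate at $t=1/4$ and smoothing. So its closure $K$ in $X$ is compact. Each $f\in K$ is nonnegative with mass $e^{-\mu/2}>0$. The strong maximum principle and Hopf's lemma give $T(1/2)f\ge\varepsilon_f\psi$ for some $\varepsilon_f>0$. By (3), this inequality holds with $\varepsilon_f/2$ in a neighbourhood of $f$. Compactness of $K$ gives the lower bound. ∎

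Consequently, a solution $w$ on $[t-1,t]$ with potential bounded by $Q$ satisfies
$$|w(t)|\le C\|w(t-1)\|\,\psi, \tag{4}$$
and, if $w\ge0$,
$$\kappa^{2}\|w(t)\|\,\psi\le w(t)\le\kappa^{-2}\|w(t)\|\,\psi. \tag{5}$$
Applied to $E$, (5) shows that $e(p)$ is comparable to $\psi$, uniformly in $p$.

## 3. The two lemmas

**Lemma 2 (sign).** *Let $w$ be a bounded entire solution of $w_t=\Delta w+qw$, where $q$ is bounded and continuous and $q(t,x)\le h(p\cdot t,x)$ for some $p\in P$. Then $w(0)\gg0$, $w(0)\ll0$ or $w(0)=0$. In particular, $\langle w(0)\rangle=0$ implies $w(0)=0$.*

*Proof.* Suppose that neither $w(0)\gg0$ nor $w(0)\ll0$. By (F1), the same is true at all earlier times.

Fix an integer $j\le-1$. Put $\Phi=\Phi_q(j+1,j)$, and let $w^\pm$ be the positive and negative parts of $w(j)$. By Lemma 1,
$$w(j+1)=\Phi w^+-\Phi w^-\ge\big(\kappa\langle w^+\rangle-\kappa^{-1}\langle w^-\rangle\big)\psi .$$
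Since $w(j+1)\gg0$ fails, $\langle w^-\rangle\ge\kappa^2\langle w^+\rangle$. Using Lemma 1 again,
$$\Phi w^-\ge\kappa^3\langle w^+\rangle\psi\ge\kappa^4\,\Phi w^+ .$$
Hence $w(j+1)\le(1-\kappa^4)\Phi w^+$. The same argument applies to $-w$, so
$$|w(j+1)|\le(1-\kappa^4)\,\Phi|w(j)| .$$
Iterating and using $q\le h$, we obtain
$$|w(0)|\le(1-\kappa^4)^n\,\phi(n,p\cdot(-n))\,|w(-n)| .$$
The right side tends to $0$ by (F4). ∎

**Lemma 3 (ratio).** *Let $v$ be a bounded entire solution of $(1)_p$ with $v(t)\gg0$ for all $t$. Let $u\ge0$ be a bounded solution of $(1)_p$, on $[t_0,\infty)$ or on $\mathbb R$. Assume that either*

*(i) $v\le r_0$, or*

*(ii) (S) holds and $v\le u$.*

*Then $\ell(t)=\sup_U u(t)/v(t)$ is finite and nonincreasing, on $[t_0+1,\infty)$ or on $\mathbb R$ respectively. If $\limsup_{t\to+\infty}\|v(t)\|\ge r_0$, then $\lim_{t\to+\infty}\ell(t)\le1$. If $u$ is entire, the same implication holds with $-\infty$ in place of $+\infty$.*

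*Proof.* By (5), $\ell(t)\le C/\|v(t)\|$. Put
$$d(t)=\ell(t)v(t)-u(t)\ge0,\qquad q=h-k(v).$$
In both cases $k(u)\ge k(v)$. So for $s\ge t$ we have $u(s)\le\Phi_q(s,t)u(t)$ by (F1), while $v(s)=\Phi_q(s,t)v(t)$. Therefore
$$\ell(t)v(s)-u(s)\ge\Phi_q(s,t)\,d(t)\ge0,$$
and $\ell$ is nonincreasing. For $s=t+1$ the middle term is at least $\kappa\langle d(t)\rangle\psi$, and $v(t+1)\le C\psi$ by (5). Dividing by $v(t+1)$ gives
$$\langle d(t)\rangle\le C\big(\ell(t)-\ell(t+1)\big). \tag{6}$$

Choose $t_n$ tending to the end $\pm\infty$ under consideration, with $\|v(t_n)\|\to r\ge r_0$. Then $\ell(t_n)$ is bounded, so the monotone function $\ell$ has a finite limit $L$ at that end. By (6), $\langle d(t)\rangle\to0$ there.

By (F2), along a subsequence $u(t_n+\cdot)$ and $v(t_n+\cdot)$ converge to solutions $u^*$ and $v^*$ of one equation $(1)_{p^*}$. At every time, $Lv^*-u^*$ is nonnegative and has zero mass. So $u^*=Lv^*$.

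Since $v^*$ and $Lv^*$ both solve $(1)_{p^*}$,
$$g(p^*,x,Lv^*(0,x))=L\,g(p^*,x,v^*(0,x)).$$
(For mild solutions, subtract the Duhamel formulas on $[0,t]$, divide by $t$ and let $t\downarrow0$.)

Suppose that $L>1$, and choose $x$ with $v^*(0,x)=r$. Then $k(p^*,x,Lr)=k(p^*,x,r)$. In case (i) we have $r=r_0$, so the left side is positive and the right side is zero. In case (ii) the equality contradicts (S). Hence $L\le1$. ∎

## 4. Forwards attraction

**Proposition 4.** *Suppose that $(1)_p$ has a bounded entire solution $v$ with $v(t)\gg0$ for all $t$ and $\limsup_{t\to\infty}\|v(t)\|\ge r_0$. If $v\le r_0$, or if (S) holds, then forwards attraction holds at $p$.*

*Proof.* Let $B$ be bounded. We may assume that $A(p)\subset B$.

*Trapping.* By (4), $|u(1,p,z)|\le C\psi$ for all $z\in B$. Let $\bar u$ be the solution of $(1)_p$ with $\bar u(1)=C\psi$. By comparison and oddness, $|u(t,p,z)|\le\bar u(t)$ for $z\in B$ and $t\ge1$. In particular $v\le\bar u$. Lemma 3, applied to $\bar u$ and $v$, gives
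$$|u(t,p,z)|\le\ell(t)\,v(t)\quad(z\in B,\ t\ge2),\qquad\text{where }\ell(t)\downarrow1. \tag{7}$$

*Matching the mass.* Take any $t_n\to\infty$ and $z_n\in B$, and put $u_n=u(\cdot,p,z_n)$. It suffices to show that $\operatorname{dist}(u_n(t_n),A(p\cdot t_n))\to0$ along a subsequence.

By (7), the number $\langle u_n(t_n)\rangle/\ell(t_n)$ lies between $-\langle v(t_n)\rangle$ and $\langle v(t_n)\rangle$. The set $A(p\cdot t_n)$ is connected and contains $\pm v(t_n)$. By the intermediate value theorem, there is a bounded entire solution $a_n$ of $(1)_p$ with
$$\langle a_n(t_n)\rangle=\langle u_n(t_n)\rangle/\ell(t_n).$$
Since $a_n(0)\in A(p)\subset B$, the bound (7) also holds for $a_n$.

By (F2), along a subsequence $u_n(t_n+\cdot)$ and $a_n(t_n+\cdot)$ converge to bounded entire solutions $u^*$ and $a^*$ of one equation $(1)_{p^*}$. They have equal mass at time $0$. Either (S) holds, or $v\le r_0$ and then $|u^*|,|a^*|\le r_0$ by (7). In both cases the potential (2) of $u^*-a^*$ is at most $h(p^*\cdot t,x)$.

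Lemma 2 gives $u^*(0)=a^*(0)$. Thus $\|u_n(t_n)-a_n(t_n)\|\to0$ along the subsequence. ∎

## 5. Proof of Theorem 1

**(a)** Apply Lemma 2 to a bounded entire solution of (1), or, under (S), to the difference of two such solutions. By (F1), the potential is at most $h$. This proves (a).

Each of the three alternatives in Lemma 2 persists forwards in time. So a bounded entire solution of (1) is identically zero, or $\gg0$ at all times, or $\ll0$ at all times. In particular, $P_{\rm f}$ is invariant, and for $p\in P_{\rm f}$ there is a bounded entire solution that is $\gg0$ at all times.

**(b)** Let $a$ be such a solution. By (5),
$$a(s)\le Ce(p\cdot s)=CE(s)/c(s,p),$$
with $C$ independent of $s$. For $s\le0$, comparison with the linear equation gives $\|a(0)\|\le C/c(s,p)$. So $c(\cdot,p)$ is bounded on $(-\infty,0]$.

Since $p\in P_{\rm r}$ and $c(t+s,p)=c(t,p\cdot s)c(s,p)$, every value of $c(\cdot,p)$ is also a limit value at both $+\infty$ and $-\infty$. Hence
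$$M=\limsup_{t\to+\infty}c(t,p)=\limsup_{t\to-\infty}c(t,p)<\infty .$$
Put $v=(r_0/M)E$. Then $v\le r_0$, so $v$ solves $(1)_p$, and $\limsup_{t\to\pm\infty}\|v(t)\|=r_0$. Proposition 4 gives forwards attraction.

*The section $A(p)$.* Each $\beta v$ with $|\beta|\le1$ is a bounded entire solution. Conversely, let $u$ be a bounded entire solution. By (a) and oddness we may assume that $u\ge0$. Lemma 3 at $-\infty$ gives $\ell\le1$ on $\mathbb R$, that is, $u\le v\le r_0$. So $u$ solves the linear equation. Choose $\beta\in[0,1]$ with $\langle u(0)-\beta v(0)\rangle=0$. Lemma 2 gives $u(0)=\beta v(0)$, which proves the formula for $A(p)$.

*Li–Yorke pairs.* The solutions through distinct points $\beta_1e(p),\beta_2e(p)\in A(p)$ are at distance $|\beta_1-\beta_2|\,c(t,p)$ at time $t$. The upper limit of this distance is $|\beta_1-\beta_2|M>0$.

Suppose that the lower limit is positive. Then $\delta\le c(t,p)\le M$ for all $t\ge0$ and some $\delta>0$, so
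$$c(t,p\cdot s)=\frac{c(t+s,p)}{c(s,p)}\in\Big[\frac\delta M,\frac M\delta\Big]\qquad\text{for } s\ge|t| .$$
By minimality, every point of $P$ is a limit of points $p\cdot s_n$ with $s_n\to\infty$. By continuity $\ln c$ is then bounded on $\mathbb R\times P$, contrary to the hypothesis.

As $P_{\rm f}\cap P_{\rm r}$ is invariant, the same conclusion holds in every $A(p\cdot t)$. These segments therefore form an invariant family of uncountable scrambled sets, which is Li–Yorke chaos as defined in [7].

**(c)** Let $v$ be a bounded entire solution that is $\gg0$ at all times. Suppose that $\|v(t)\|\le r_0$ for all $t\ge s$. Then $v$ solves the linear equation on $[s,\infty)$. Choose $\varepsilon>0$ with $v(s)\ge\varepsilon E(s)$. Then $\|v(t)\|\ge\varepsilon c(t,p)$ for $t\ge s$, which is impossible because $\limsup_{t\to\infty}c(t,p)=\infty$. Hence $\limsup_{t\to\infty}\|v(t)\|\ge r_0$, and Proposition 4 applies. ∎

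## 6. Proof of Theorem 2

Suppose that (S) holds and $\rho(p)\ge r_0$. By Theorem 1(a), the compact set $A(p)$ is totally ordered, so its point of largest mass is its largest element. Let $v$ be a bounded entire solution through that point. By order preservation and oddness, $|a|\le v(t)$ for all $a\in A(p\cdot t)$ and $t\ge0$. Thus $\limsup_{t\to\infty}\|v(t)\|=\rho(p)\ge r_0$, and $v\gg0$ at all times. Proposition 4 applies.

If $c(t,p)\to0$, then (4), (5) and comparison give $|u(t,p,z)|\le CE(t)\to0$, uniformly for $z$ in a bounded set. Since $0\in A(p\cdot t)$, forwards attraction holds.

Finally, suppose that $\rho(p)<r_0$ and that forwards attraction holds. By (4), we can choose $z\in X$ with $z\ge a+\psi$ for all $a\in A(p)$. Put $u=u(\cdot,p,z)$. There is $s\ge0$ such that, for $t\ge s$, both $u(t)$ and all points of $A(p\cdot t)$ have norm at most $r_0$.

By (F1) and (5), there is $\varepsilon>0$ such that $u(s)-a\ge\varepsilon E(s)$ for all $a\in A(p\cdot s)$. After time $s$ these differences evolve by the linear equation. So $u(t)-a\ge\varepsilon E(t)$ for all $a\in A(p\cdot t)$ and $t\ge s$. Therefore
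$$\varepsilon\,c(t,p)\le\operatorname{dist}\big(u(t),A(p\cdot t)\big)\to0 .\qquad∎$$
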